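\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.54cm]{geometry}
\usepackage[round]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\BR}{BR}
\DeclareMathOperator{\cav}{cav}
\newcommand{\VBP}{V_{\mathrm{BP}}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\title{The Limits of Bayesian Persuasion without Commitment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender privately runs experiments, whose number the receiver does not know, and chooses which results to disclose. Arieli and Stewart gave a sufficient condition for her to attain the Bayesian persuasion payoff. We give a necessary and sufficient one, for arbitrary state-dependent preferences. An outcome arises in equilibrium for every distribution of the number of experiments if and only if it comes from a policy that never leaves the sender worse off, ex post, than some fixed best reply of the receiver. Her best equilibrium payoff exceeds the value of the best such policy by at most a constant times the largest atom of the distribution. A single environment shows that this bound has the right order for every distribution.
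\end{abstract}

\section{Introduction}

The sender in Bayesian persuasion \citep{KG} announces an experiment and is bound to report its result. \citet{AS} remove both commitments. Their sender runs experiments in private and discloses whichever results she likes, and the receiver does not know her \emph{capacity}, the number of experiments she can run. Their main theorem says that she can still obtain the Bayesian persuasion utility, whatever the distribution of her capacity, if the receiver has a \emph{punishing action}. This is a best reply that is weakly worse for her, in every state, than every action used by the optimal policy. We ask what the exact condition is, and what the sender can obtain when it fails.

To see what is at stake, consider a firm that submits safety studies to a regulator. Suppose the optimal policy sometimes wins approval for a product that the firm would not want to sell if it knew of a defect. A firm with a study to spare would look for the defect and quietly withdraw. A regulator who knows how many studies the firm can afford prevents this by asking to see all of them. A regulator who does not know must reward each firm for not imitating a slightly smaller one. These rewards add up across sizes, and there is only so much to give.

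Our main result turns this observation into a characterization. Call an outcome \emph{enforceable} if it comes from a policy under which the sender does at least as well, after every signal and in every state that can produce that signal, as under one fixed best reply of the receiver. The outcomes that arise in equilibrium for every capacity distribution are exactly the enforceable ones. In particular, the Bayesian persuasion utility is attainable for every distribution if and only if some optimal outcome is enforceable. We do not assume that the optimal outcome is unique.

We also find the value of persuasion when the condition fails. Let $V_*$ be the sender's best enforceable utility, which is given by a constrained concavification. Let $V(\nu)$ be her best equilibrium utility under the capacity distribution $\nu$. Then
\[
V_*\le V(\nu)\le V_*+C\max_k\nu_k ,
\]
where $C$ does not depend on $\nu$.

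One might hope that our condition is necessary at each fixed distribution that is sufficiently rich, say one with full support. This is false, and we determine how many distributions are needed. A family of distributions forces the condition in every environment if and only if it contains distributions whose largest atom is arbitrarily small. The examples behind this result also show that the bound above cannot be improved beyond the constant. We find the exact equilibrium set when capacity is known, but we do not determine $V(\nu)$ for each nondegenerate $\nu$.

The characterization and the bound extend to a sender who may have no experiments, to beliefs that must respect the evidence off the equilibrium path, and to sequential experiments. One consequence is that the consistent punishment condition of \citet{AS}, which they show to be sufficient under evidence-respecting beliefs, is also necessary.

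Our proof that enforceable outcomes are equilibrium outcomes adapts the fixed-point construction of \citet{AS}. The idea of comparing payoffs only at the action--state pairs that occur is already present in their consistent punishment condition, and their Example~4 uses the deviation in which a sender imitates a lower type and also learns the state. Our main contributions are the converse, the formula for the limiting value, and the matching bounds.

The closest earlier converse is due to \citet{DFP}. In their model the sender first runs a public experiment, her preferences are state-independent, and the equilibrium concept is stronger. For monotone environments with a unique optimal experiment, they show that the commitment payoff is attainable for all capacity distributions if and only if that experiment induces only ``credible'' beliefs. The necessity part does not need monotonicity. We borrow two ideas from them: summing the gains from imitation across types, and proving that nothing is hidden by disclosing uninformative experiments. The games differ, so our theorem does not formally contain theirs. It does, however, allow arbitrary preferences, cover all outcomes, and identify the limiting value and the rate of convergence.

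\citet{ZZPW} study persuasion with commitment under the constraint that the sender does as well ex post as under the receiver's no-information action. A constraint of this kind emerges here from equilibrium, and the benchmark action is chosen together with the policy. \citet{TZ} and \citet{AKZ} compare disclosure with information design when the sender already knows the state. Private experimentation at a cost is studied by \citet{FS} and \citet{FL}.

\section{Model}

We use the model of \citet{AS}. An \emph{environment} consists of a set $\Omega$ of $n$ states, a full-support prior $p$, a finite action set $A$, and utilities $u,v:A\times\Omega\to\mathbb R$ for the receiver (he) and the sender (she). We extend $u$ and $v$ bilinearly to mixed actions $y\in\Delta(A)$ and vectors $m\in\mathbb R^\Omega_+$. Let $\BR(m)$ be the set of mixed actions that maximize $u(\cdot,m)$, so that $\BR(0)=\Delta(A)$. For nonempty $E\subseteq\Omega$, put
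\[
R(E)=\bigcup_{q\in\Delta(E)}\BR(q),\qquad R=R(\Omega).
\]

An \emph{experiment} is a map $\pi:\Omega\to\Delta(S)$, where $S$ is a countably infinite set of signals. The sender privately learns her \emph{type} $k\ge1$, which is drawn from $\nu$ independently of the state. She picks $k$ experiments, which are run independently conditional on the state, and she sees their results. She then discloses a sub-multiset $T$ of the pairs $(\pi_i,s_i)$. We call $T=\varnothing$ \emph{silence}. The receiver sees only $T$. His belief $\rho(T)$ and mixed action $\sigma(T)$ are defined for all disclosures with at most $\sup\supp\nu$ items. The sender may randomize, and all strategies are measurable.

\begin{definition}
A \emph{weak perfect Bayesian equilibrium} (wPBE) is a profile in which each type in $\supp\nu$ maximizes her expected utility against $\sigma$, the belief $\rho(T)$ is almost surely the conditional distribution of the state given $T$, and $\sigma(T)\in\BR(\rho(T))$ for every $T$.
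\end{definition}

An \emph{outcome} is a joint distribution $P\in\Delta(A\times\Omega)$. Let $\cP(\nu)$ be the set of wPBE outcomes, and let $V(\nu)$ be the supremum of the sender's expected utility over this set. We write $\|\nu\|=\max_{k\ge1}\nu_k$.

A \emph{policy} is a finite list of terms $(m_j,y_j)$ with $m_j\in\mathbb R^\Omega_+$, $\sum_jm_j=p$ and $y_j\in\BR(m_j)$. Here $m_j(\omega)$ is the joint probability of signal $j$ and state $\omega$, and $y_j$ is the response to that signal. The outcome of the policy is $P(a,\omega)=\sum_jy_j(a)m_j(\omega)$, and its utility is $\sum_jv(y_j,m_j)$. The largest utility of a policy is the Bayesian persuasion utility $\VBP$. Policies and outcomes that attain it are \emph{optimal}.

\section{Main Result}

Silence is always available to the sender, and the receiver must answer it with some element of $R$. The following definition asks that she never regret forgoing this answer.

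\begin{definition}\label{def:enf}
A mixed action $x\in R$ is an \emph{ex post punishment} for a policy if
\[
v(x,\omega)\le v(y_j,\omega)\qquad\text{whenever }m_j(\omega)>0 .
\]
An outcome is \emph{enforceable} if it is the outcome of a policy that has an ex post punishment.
\end{definition}

Let $\cP_*$ be the set of enforceable outcomes and $V_*$ the sender's highest utility on it; the proof below shows that the maximum is attained. Equivalently, $V_*=\max_{x\in R}(\cav\hat v_x)(p)$, where $\cav$ denotes the concave envelope,
\[
\hat v_x(q)=\max\{v(y,q):\ y\in\BR(q),\ v(y,\omega)\ge v(x,\omega)\text{ for all }\omega\in\supp q\},
\]
and $\max\emptyset=-\infty$.

\begin{theorem}\label{th:main}
Fix any environment.
\begin{enumerate}
\item[(i)] An outcome belongs to $\cP(\nu)$ for every $\nu$ if and only if it is enforceable. Moreover, if $\|\nu^i\|\to0$ and $P^i\in\cP(\nu^i)$, then every limit point of $(P^i)$ is enforceable.
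\item[(ii)] There is a constant $C$ such that $V_*\le V(\nu)\le V_*+C\|\nu\|$ for every $\nu$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:bp}
There is a wPBE with utility $\VBP$ for every $\nu$ if and only if some optimal policy has an ex post punishment. If the optimal outcome $P$ is unique, this holds if and only if some $x\in R$ satisfies
\begin{equation}\label{eq:cond}
v(x,\omega)\le v(a,\omega)\qquad\text{whenever }P(a,\omega)>0 .
\end{equation}
When the condition fails, $V(\nu)$ is bounded away from $\VBP$, uniformly over all $\nu$ with $\|\nu\|$ small enough.
\end{corollary}

Theorem~1 of \citet{AS} assumes uniqueness and requires the inequality in \eqref{eq:cond} in every state for every action that $P$ uses. Their hypothesis is therefore necessary when all optimal posteriors are interior. Example~\ref{ex:new} shows that it is not necessary in general.

Our second theorem shows that the largest atom is the right measure of what the receiver knows about the sender's capacity.

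\begin{theorem}\label{th:sharp}
For every $\eta\in(0,1)$ there is an environment with four states and four actions in which $V_*<\VBP$ and, for every $\nu$, some wPBE gives the sender at least
\[
V_*+\min\{1,\|\nu\|/\eta\}\,(\VBP-V_*).
\]
\end{theorem}

In this environment $V(\nu)-V_*$ lies between two positive multiples of $\|\nu\|$, for all $\nu$ at once. The theorem also tells us which distributions must be checked in Corollary~\ref{cor:bp}.

\begin{corollary}\label{cor:test}
For a nonempty family $\mathcal N$ of type distributions, the following are equivalent:
\begin{enumerate}
\item[(a)] $\inf_{\nu\in\mathcal N}\|\nu\|=0$;
\item[(b)] in every environment, $\inf_{\nu\in\mathcal N}V(\nu)=V_*$;
\item[(c)] in every environment in which some wPBE attains $\VBP$ for each $\nu\in\mathcal N$, some optimal policy has an ex post punishment.
\end{enumerate}
\end{corollary}

Thus no single distribution makes our condition necessary in all environments. Exact answers at a fixed distribution are nevertheless available in two cases.

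\begin{proposition}\label{prop:fixed}
\begin{enumerate}
\item[(i)] An outcome belongs to $\cP(\nu)$ for some $\nu$ if and only if it is the outcome of a policy for which some $x\in R$ satisfies
\begin{equation}\label{eq:interim}
v(x,m_j)\le v(y_j,m_j)\qquad\text{for all }j .
\end{equation}
Such an outcome belongs to $\cP(\nu)$ for every degenerate $\nu$.
\item[(ii)] If $\nu$ has unbounded support and $P\in\cP(\nu)$, then the policy and $x$ in (i) can be chosen so that also $v(x,\omega)\le\max\{v(a,\omega):P(a,\omega)>0\}$ for all $\omega$. In particular, for such $\nu$, an outcome with a single action in each state belongs to $\cP(\nu)$ if and only if it is enforceable.
\end{enumerate}
\end{proposition}

Uncertainty about capacity therefore replaces the interim constraint \eqref{eq:interim} by its ex post version. The appendices contain all proofs. We begin with a case that the earlier results do not cover.

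\begin{example}\label{ex:new}
The states $\omega_0,\omega_1$ are equally likely, and $q$ denotes the probability of $\omega_1$. The actions $a_0,a_1,a_2$ are optimal for the receiver on $[0,1/4]$, $[1/4,3/4]$ and $[3/4,1]$, respectively. The sender gets $1$ from $a_1$ in state $\omega_1$, gets $1$ from $a_0$ or $a_2$ in state $\omega_0$, and gets $0$ otherwise. The line $1-q/3$ lies above her indirect utility and touches it only at $0$ and $3/4$. So the unique optimal outcome induces $a_0$ at belief $0$ and $a_1$ at belief $3/4$, and $\VBP=5/6$.

A punishing action would have to pay $0$ in both states, which is impossible. However, $x=a_1$ satisfies \eqref{eq:cond}, so $5/6$ is attainable for every $\nu$. Explicitly, let $r$ solve $\sum_k\nu_k(1-r)^k=1/3$. The sender repeats an experiment that produces a proof of $\omega_0$ with probability $r$ in that state. She discloses one such proof if she obtains any and is otherwise silent. The receiver answers this proof with $a_0$ and everything else with $a_1$.
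\end{example}

\subsection{Outline of Proof of Theorem \ref{th:main}}

To implement an enforceable outcome, let the receiver accept single results of one experiment $\pi$, answering signal $j$ with $y_j$, and let him answer everything else with $x$. We allow $\pi$ to send $j$ in state $\omega$ only if $m_j(\omega)>0$. Any signal in the sender's hand is then at least as good as $x$, whatever the state. She therefore only needs to consider repeating $\pi$, possibly with one experiment set aside to learn the state. As in \citet{AS}, a fixed-point argument selects $\pi$ so that her optimal behavior reproduces the policy.

For the converse, take any equilibrium and let $x=\sigma(\varnothing)$. Define the \emph{regret} of type $k$ by
\[
g_k=\mathbb E\big[(v(x,\omega)-v(\sigma(T),\omega))_+\,\big|\,k\big].
\]
A sender with $k+1$ experiments can imitate type $k$, learn the state, and switch to silence when that is better. She earns at least $g_k$ more than type $k$. Hence $\sum_kg_k$ is at most the range of $v$, and the average regret $\sum_k\nu_kg_k$ is $O(\|\nu\|)$. Policies with zero regret are enforceable, so compactness gives part (i).

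Part (ii) requires that a small regret buy only a proportionally small gain. This is not immediate, because $x$ varies with the equilibrium and the constraint of zero regret is not convex. We divide the policies into finitely many products of polytopes on which utility and regret are both affine in each factor. The required inequality then only needs to be checked at finitely many vertices.

\section{Examples}

We give two examples. In the first, uncertainty about capacity destroys the whole gain from persuasion. The second is the environment of Theorem~\ref{th:sharp}.

\begin{example}\label{ex:AS}
This is the environment of Example~4 in \citet{AS}. The states $\omega_0,\omega_1$ are equally likely. The action $a_0$ is optimal when the probability of $\omega_1$ is at most $2/3$, and $a_1$ is optimal when it is at least $2/3$. For some $\varepsilon>0$,
\[
v(a_0,\cdot)=1,\qquad v(a_1,\omega_0)=5/3+\varepsilon,\qquad v(a_1,\omega_1)=2/3+\varepsilon .
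\]
The optimal outcome has posteriors $0$ and $2/3$, and $\VBP=1+3\varepsilon/4$. They show that it is unattainable when $\nu_1=\nu_2=1/2$ and $\varepsilon<1/12$.

If $\varepsilon\ge1/3$, then $a_0$ is a punishing action. Suppose $\varepsilon<1/3$. Every policy has a posterior of at most $1/2$, at which $a_0$ is played and $\omega_0$ is possible. The only candidate for an ex post punishment is therefore $a_0$. This rules out $a_1$ in state $\omega_1$, and hence rules it out altogether. So $V_*=1$, the no-information utility, and $V(\nu)\le1+C\|\nu\|$.

The optimal outcome satisfies \eqref{eq:interim} with $x=a_0$, so it is attainable when capacity is known. No other $x$ satisfies \eqref{eq:interim} at the posterior $0$, and $v(a_0,\omega_1)>v(a_1,\omega_1)$. Proposition~\ref{prop:fixed}(ii) thus gives the exact threshold at every $\nu$ with unbounded support: $\VBP$ is attainable if and only if $\varepsilon\ge1/3$.
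\end{example}

\begin{example}\label{ex:sharp}
Fix $\eta\in(0,1)$. Let $\Omega=\{1,2,3,4\}$ and
\[
p=\Big(\frac\eta8,\ \frac18,\ \frac{5-\eta}8,\ \frac14\Big).
\]
The utilities in the four states are as follows.
\begin{center}
\begin{tabular}{ccc}
\toprule
Action & Receiver & Sender\\
\midrule
$b$ & $(0,-1,-1,0)$ & $(1,1,1,-\eta)$\\
$c$ & $(0,0,0,-1)$ & $(1,1,1,-\eta)$\\
$d$ & $(0,0,0,0)$ & $(0,0,0,0)$\\
$e$ & $(-1,-1,-1,1)$ & $(1,1,1,-2)$\\
\bottomrule
\end{tabular}
\end{center}
To avoid $e$, the sender pools state $4$ with an equal mass of other states and accepts $d$. She would rather pool some of it with state $1$ and obtain $b$. But $b$ is worse for her than $d$ in state $4$, so a sender who learns the state will not contribute to that pool. Appendix~\ref{app:sharp} shows that $V_*=1/2$ and $\VBP=1/2+\eta(1-\eta)/8$.

In the equilibrium we construct, the most likely type $k^*$ is paid to stay ignorant. She obtains $c$ in state $2$ only by showing that all her spare experiments were uninformative. Higher types must then also be rewarded in state $2$, and the total is kept in balance by rationing $c$ in state $3$. This uses the fact that the optimal outcome is not unique.
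\end{example}

\section{Extensions}\label{sec:ext}

\citet{AS} consider three variations of their model, and we treat them together. First, the sender may have no experiments, as in \citet{Dye}. We fix the probability $\nu_0\in[0,1)$ of this event and let the rest of $\nu$ vary. As before, $\|\nu\|=\max_{k\ge1}\nu_k$.

Second, beliefs may be required to respect the evidence. Let $E(T)$ be the set of states in which every item of $T$ has positive probability, with $E(\varnothing)=\Omega$. A \emph{PBE} is a wPBE with $\supp\rho(T)\subseteq E(T)$ whenever $E(T)\ne\emptyset$.

Third, the sender may choose each experiment after seeing the earlier results.

To state the result, define a \emph{scheme} to be a family $(x_E)$ of mixed actions indexed by the nonempty sets $E\subseteq\Omega$. For wPBE we require all $x_E$ to equal one element of $R$. For PBE we require $x_E\in R(E)$ for each $E$. The \emph{floor} of a scheme is
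\[
w(\omega)=\max_{E\ni\omega}v(x_E,\omega).
\]

\begin{definition}\label{def:ext}
An \emph{extended policy} is a scheme together with terms $(m_j,y_j)$, $j=0,\dots,J$, such that $m_j\in\mathbb R^\Omega_+$ and
\[
\sum_{j=0}^Jm_j=(1-\nu_0)p,\qquad y_0=x_\Omega\in\BR(\nu_0p+m_0),\qquad y_j\in\BR(m_j)\ \ (j\ge1).
\]
Its outcome is $P(a,\omega)=\nu_0p(\omega)y_0(a)+\sum_{j=0}^Jm_j(\omega)y_j(a)$, and its \emph{regret} is
\[
G=\sum_{j=0}^J\sum_\omega m_j(\omega)\big(w(\omega)-v(y_j,\omega)\big)_+ .
\]
An outcome is \emph{enforceable} if it is the outcome of an extended policy with $G=0$.
\end{definition}

The index $0$ stands for silence. For wPBE with $\nu_0=0$, this agrees with Definition~\ref{def:enf}, since we may add the term $(m_0,y_0)=(0,x)$ to any policy.

\begin{theorem}\label{th:ext}
Fix $\nu_0\in[0,1)$, either equilibrium concept, and either timing. Define $\cP(\nu)$ and $V(\nu)$ accordingly, and define $\cP_*$ and $V_*$ by Definition~\ref{def:ext}. Then $\cP_*$ is nonempty and compact, and both parts of Theorem~\ref{th:main} hold as $\nu$ ranges over the distributions with the given $\nu_0$.
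\end{theorem}

\subsection{A sender who may have no evidence}

Theorem~2 of \citet{AS} treats $\nu_0>0$ when one of the actions used by the optimal outcome is strictly the worst of them in every state. The next result makes no assumption on preferences.

\begin{corollary}\label{cor:ign}
Let $\nu_0>0$ and suppose the optimal outcome $P$ is unique. There is a wPBE with utility $\VBP$ for every $\nu$ with this $\nu_0$ if and only if some pure action $x$ satisfies \eqref{eq:cond} and $P(x\mid\omega)\ge\nu_0$ for all $\omega$.
\end{corollary}

\subsection{Beliefs that respect the evidence}

\begin{corollary}\label{cor:pbe}
Let $\nu_0=0$ and suppose the optimal outcome $P$ is unique. There is a PBE with utility $\VBP$ for every $\nu$ if and only if, for every nonempty $E\subseteq\Omega$, some $x_E\in R(E)$ satisfies
\[
v(x_E,\omega)\le v(a,\omega)\qquad\text{whenever }\omega\in E\text{ and }P(a,\omega)>0 .
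\]
\end{corollary}

This is the consistent punishment condition of \citet{AS}, whose Proposition~1 is the ``if'' direction. The refinement can matter a great deal. In Example~\ref{ex:new}, every PBE scheme has $x_{\{\omega_0\}}=a_0$, so the floor in state $\omega_0$ is $1$. No enforceable outcome can then use $a_1$, and $V_*$ falls from $5/6$ to $1/2$.

The equilibria constructed for Theorem~\ref{th:sharp} are PBE, and $V_*$ in Example~\ref{ex:sharp} is the same under both concepts. Theorem~\ref{th:sharp} and Corollary~\ref{cor:test} therefore also hold for PBE, with condition (c) read as $V_*=\VBP$. Our upper bounds apply to any further refinement of PBE. We do not claim that all enforceable outcomes survive the stronger concept of \citet{DFP}.

\subsection{Sequential experiments}

Definition~\ref{def:ext} does not refer to the timing. By Theorem~\ref{th:ext}, adaptive experimentation changes neither the set of outcomes that are attainable for every $\nu$ nor the limit of $V(\nu)$ as $\|\nu\|\to0$. Our proof of Theorem~\ref{th:sharp}, in contrast, uses simultaneous timing, because type $k^*$ must give up learning the state before she sees any result.

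\appendix

\section{Proof of Theorems \ref{th:main} and \ref{th:ext}}

We prove Theorem~\ref{th:ext}, of which Theorem~\ref{th:main} is a special case. Fix $\nu_0$, the equilibrium concept and the timing. Until the last step, $V_*$ denotes a supremum.

\begin{lemma}\label{lem:exist}
An enforceable outcome exists.
\end{lemma}

\begin{proof}
For wPBE, take $J=0$, $m_0=(1-\nu_0)p$ and $x_\Omega\in\BR(p)$.

For PBE, consider the following finite game. With probability $1-\nu_0$ the sender learns $\omega$ and announces a set $E\ni\omega$. Otherwise she announces $\Omega$. The receiver hears the announcement and acts. Every finite game with perfect recall has a sequential equilibrium \citep{KW}. In one such equilibrium, let $x_E$ be the response to $E$, so that $x_E\in R(E)$. Let $m_E(\omega)$ be the probability that the state is $\omega$ and that the sender is informed and announces $E$. The terms $(m_E,x_E)$, with $E=\Omega$ as index $0$, form an extended policy. An informed sender announces only sets that attain $w(\omega)$, so the regret is zero.
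\end{proof}

The next lemma is an abstract form of the fixed-point step in \citet{AS}.

\begin{lemma}\label{lem:onto}
Let $\cQ=\prod_\omega\Delta(J_\omega)$, where each $J_\omega$ is finite and nonempty. Let $\Phi:\cQ\rightrightarrows\cQ$ have nonempty convex values and a closed graph. Suppose that $Q'\in\Phi(Q)$ and $Q_{\omega j}=0$ imply $Q'_{\omega j}=0$. Then every $Q^*\in\cQ$ belongs to $\Phi(Q)$ for some $Q\in\cQ$.
\end{lemma}

\begin{proof}
By Kakutani's theorem, the correspondence
\[
(Q,Q')\mapsto\Big(\arg\max_{Z\in\cQ}\langle Z,Q^*-Q'\rangle\Big)\times\Phi(Q)
\]
has a fixed point $(Q,Q')$. Fix $\omega$, and put $I=\supp Q_\omega$ and $\lambda=\max_{j\in J_\omega}(Q^*_{\omega j}-Q'_{\omega j})$. Every $j\in I$ attains this maximum, and $Q'_\omega$ is supported on $I$. Hence $\lambda|I|=\sum_{j\in I}Q^*_{\omega j}-1\le0$. So $Q^*_\omega\le Q'_\omega$ coordinatewise, and these two probability vectors are equal.
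\end{proof}

\begin{lemma}\label{lem:suff}
Every enforceable outcome belongs to $\cP(\nu)$ for every $\nu$.
\end{lemma}

\begin{proof}
Take an extended policy with zero regret, and delete the terms $j\ge1$ with $m_j=0$. Let $J_\omega=\{j:m_j(\omega)>0\}$, let $\cQ$ be as in Lemma~\ref{lem:onto}, and put
\[
Q^*_{\omega j}=\frac{m_j(\omega)}{(1-\nu_0)p(\omega)} .
\]
For $Q\in\cQ$, let $\pi_Q$ send the signal $s_j$ with probability $Q_{\omega j}$ in state $\omega$. Since the regret is zero,
\begin{equation}\label{eq:floor}
v(y_j,\omega)\ge w(\omega)\quad\text{whenever $\pi_Q$ can send $s_j$ in state $\omega$.}
\end{equation}

\emph{The experiment.} For $k\ge1$, define a decision problem $\Gamma_k(Q)$. The sender draws $k-1$ signals from $\pi_Q$. With her last experiment she either draws one more signal or, if $k\ge2$, learns the state. She makes this choice at the outset under simultaneous timing, and after seeing the first $k-1$ signals under sequential timing. She then selects one signal $s_j$ that she has drawn and receives $v(y_j,\omega)$.

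The set of pure strategies is finite and does not depend on $Q$. Each strategy induces a matrix in $\cQ$ of the probabilities of selecting $s_j$ in state $\omega$. This matrix is polynomial in $Q$ and vanishes wherever $Q$ does, and the payoff is linear in it. Hence the set $\Phi_k(Q)$ of matrices induced by optimal mixed strategies is nonempty and convex, and $\Phi_k$ has a closed graph. Define
\[
\Phi(Q)=\Big\{\sum_{k\ge1}\frac{\nu_k}{1-\nu_0}Q^k:\ Q^k\in\Phi_k(Q)\text{ for all }k\Big\}.
\]
This correspondence also has a closed graph. Indeed, along a convergent sequence in the graph we can pass to a diagonal subsequence on which every $Q^k$ converges, and then apply dominated convergence. Lemma~\ref{lem:onto} now gives $Q$ with $Q^*\in\Phi(Q)$. Fix this $Q$ and optimal strategies that together induce $Q^*$.

\emph{The profile.} Each type $k\ge1$ follows her strategy for $\Gamma_k(Q)$. Selecting $s_j$ means disclosing $T_j=\{(\pi_Q,s_j)\}$ if $j\ge1$, and staying silent if $j=0$. The receiver answers $T_j$ with $y_j$, at the belief proportional to $m_j$. He answers silence with $x_\Omega$, at the belief proportional to $\nu_0p+m_0$ if this vector is nonzero and at any belief that makes $x_\Omega$ optimal otherwise. He answers any other $T$ with $x_{E(T)}$, at a belief that makes it optimal and that, for PBE, is supported on $E(T)$. Disclosures with $E(T)=\emptyset$ cannot occur, and receive any belief and best reply.

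The joint probability of $T_j$ and $\omega$ is $m_j(\omega)$, and that of silence and $\omega$ is $\nu_0p(\omega)+m_0(\omega)$. So Bayes' rule holds and the outcome is the desired one. Since $Q^*_{\omega j}>0$ implies $Q_{\omega j}>0$, the belief at $T_j$ is supported on $E(T_j)$.

\emph{The sender's incentives.} Fix a pure strategy of type $k\ge1$. Draw $k$ signals $s^1,\dots,s^k$ from $\pi_Q$ in advance, and let her $i$th run of $\pi_Q$ return $s^i$. Almost surely $\omega\in E(T)$, so any disclosure other than one of the $T_j$ pays at most $w(\omega)$. By \eqref{eq:floor}, this is at most the payoff from selecting $s^1$.

Let $F$ be the event that she runs $\pi_Q$ fewer than $k$ times. It is determined in advance under simultaneous timing, and by $s^1,\dots,s^{k-1}$ under sequential timing. Outside $F$, her information is $s^1,\dots,s^k$. Replacing every disclosure other than the $T_j$ by the selection of $s^1$ gives a selection rule of $\Gamma_k(Q)$ that pays at least as much. On $F$, if $k\ge2$, she earns at most the payoff of the best of $s^1,\dots,s^{k-1}$ in the true state. She obtains that payoff in $\Gamma_k(Q)$ by learning the state. On $F$, if $k=1$, she earns at most $w(\omega)$, so drawing and selecting $s^1$ is at least as good. Thus some strategy in $\Gamma_k(Q)$ does at least as well as the deviation.
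\end{proof}

Let $D=\max v-\min v$ and $N=n|A|+1$. Put $L=1$ for wPBE and $L=n+1$ for PBE.

\begin{lemma}\label{lem:regret}
Every $P\in\cP(\nu)$ is the outcome of an extended policy with $J=N$ and $G\le LD\|\nu\|$.
\end{lemma}

\begin{proof}
Fix an equilibrium with outcome $P$, and let $x_\Omega=\sigma(\varnothing)$. For wPBE this defines the scheme. For PBE and $\emptyset\ne E\subsetneq\Omega$, let $\zeta_E$ be the experiment that reports whether $\omega\in E$. Let $x_E$ be the response when a single positive report of $\zeta_E$ is disclosed. Then $x_E\in R(E)$. For each $\omega$, choose a set $E_\omega\ni\omega$ that attains $w(\omega)$, taking $E_\omega=\Omega$ for wPBE.

For every $k\ge1$, whether or not it lies in $\supp\nu$, let $U_k$ be the supremum of the payoffs against $\sigma$ of a sender who has $k$ experiments and makes only disclosures on which $\sigma$ is defined. The sequence $(U_k)$ is nondecreasing and lies in $[\min v,\max v]$. On $\supp\nu$ it equals the equilibrium payoff. For $k\ge1$ in $\supp\nu$, let
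\[
g_k=\mathbb E\big[(w(\omega)-v(\sigma(T),\omega))_+\,\big|\,k\big]
\]
under equilibrium play, and put $g_k=0$ for the other $k$.

A sender with $k+L$ experiments can follow the strategy of type $k$, run one fully revealing experiment, and run $\zeta_{E_\omega}$ for each $\omega$ with $E_\omega\ne\Omega$. She then knows the state and can choose between the disclosure of type $k$ and one that pays $w(\omega)$. Hence $U_{k+L}\ge U_k+g_k$ for all $k\ge1$. For every $K$ we get $\sum_{k=1}^Kg_k\le\sum_{i=1}^L(U_{K+i}-U_i)\le LD$, and so
\begin{equation}\label{eq:sum}
\sum_{k\ge1}g_k\le LD,\qquad\sum_{k\ge1}\nu_kg_k\le LD\|\nu\| .
\end{equation}

It remains to produce finitely many terms. Let $m_0(\omega)=\Pr(k\ge1,\,T=\varnothing,\,\omega)$ and $y_0=x_\Omega$. Bayes' rule gives $y_0\in\BR(\nu_0p+m_0)$. Define
\[
\phi(m,y)=\Big(\big(y(a)m(\omega)\big)_{a,\omega},\ \sum_\omega m(\omega)\big(w(\omega)-v(y,\omega)\big)_+\Big)\in\mathbb R^N .
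\]
This function is continuous, and positively homogeneous in $m$. The pair $(\rho(T),\sigma(T))$ lies in the compact set $\{(q,y):q\in\Delta(\Omega),\ y\in\BR(q)\}$. By Carath\'eodory's theorem for cones, there are $m_j\in\mathbb R^\Omega_+$ and $y_j\in\BR(m_j)$ with
\begin{equation}\label{eq:car}
\mathbb E\big[\mathbf 1_{T\ne\varnothing}\,\phi(\rho(T),\sigma(T))\big]=\sum_{j=1}^N\phi(m_j,y_j).
\end{equation}
Now $\rho(T)$ is the conditional distribution of the state, and only types $k\ge1$ can disclose anything. So the first $n|A|$ coordinates of \eqref{eq:car} show that $\sum_{j=0}^Nm_j=(1-\nu_0)p$ and that the outcome is $P$. The last coordinate shows that $G=\sum_{k\ge1}\nu_kg_k$.
\end{proof}

The final lemma is an exact-penalty argument. Write $W$ for the sender's utility from an extended policy.

\begin{lemma}\label{lem:penalty}
The extended policies with $J=N$ form a compact set. There is $\Lambda\ge0$, not depending on $(\nu_k)_{k\ge1}$, such that $W\le V_*+\Lambda G$ on this set.
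\end{lemma}

\begin{proof}
A \emph{pattern} specifies the following data:
\begin{itemize}
\item a nonempty set $B_j\subseteq A$ for each $j=0,\dots,N$;
\item for each $E$, a nonempty set $B_E\subseteq A$ with $\Delta(B_E)\subseteq R(E)$ for PBE, or $\Delta(B_E)\subseteq R$ for wPBE;
\item a set $E_\omega\ni\omega$ for each $\omega$, and a sign for each pair $(j,\omega)$.
\end{itemize}
Given a pattern, let $M$ consist of the nonnegative $(m_j)$ with sum $(1-\nu_0)p$ such that every action in $B_j$ is a best reply to $m_j$ for $j\ge1$, and every action in $B_0$ is a best reply to $\nu_0p+m_0$. Let $Y$ consist of the $((y_j),(x_E))$ such that
\begin{itemize}
\item $y_j\in\Delta(B_j)$, $x_E\in\Delta(B_E)$ and $y_0=x_\Omega$, with all $x_E$ equal in the case of wPBE;
\item $v(x_{E_\omega},\omega)\ge v(x_E,\omega)$ for all $\omega$ and all $E\ni\omega$;
\item each $v(x_{E_\omega},\omega)-v(y_j,\omega)$ weakly has the specified sign.
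\end{itemize}
Both $M$ and $Y$ are polytopes, possibly empty, and every point of $M\times Y$ is an extended policy. Conversely, every extended policy with $J=N$ lies in such a product: take $B_j=\supp y_j$ and $B_E=\supp x_E$. There are finitely many patterns, which proves compactness.

On each product, $W$ and $G$ are affine in either factor when the other is fixed. So for any $\Lambda$, the maximum of $W-\Lambda G$ on $M\times Y$ is attained at a pair of vertices. There are finitely many such pairs over all patterns. At a pair with $G=0$ we have $W\le V_*$ by definition. Since $V_*$ is finite by Lemma~\ref{lem:exist}, we can choose $\Lambda\ge0$ so that $W-\Lambda G\le V_*$ at all the other pairs too.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:ext}}]
Lemma~\ref{lem:suff} gives $\cP_*\subseteq\cP(\nu)$ for every $\nu$. Let $\|\nu^i\|\to0$ and $P^i\in\cP(\nu^i)$, and suppose that $P^i\to P$ along a subsequence. By Lemma~\ref{lem:regret}, $P^i$ is the outcome of an extended policy with $J=N$ whose regret tends to zero. These policies have a further subsequence that converges, by Lemma~\ref{lem:penalty}. Outcome and regret are continuous, so the limit has outcome $P$ and zero regret. Thus $P\in\cP_*$.

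Taking $P^i=P$ and letting $\nu^i$ spread the mass $1-\nu_0$ evenly over $\{1,\dots,i\}$ completes part (i). It also shows that $\cP_*$ is the set of outcomes of the zero-regret extended policies with $J=N$. Hence $\cP_*$ is compact and $V_*$ is attained. Lemmas~\ref{lem:suff}, \ref{lem:regret} and~\ref{lem:penalty} give part (ii) with $C=\Lambda LD$.
\end{proof}

\section{Proof of Theorem \ref{th:sharp}}\label{app:sharp}

We use the environment of Example~\ref{ex:sharp}, with $\nu_0=0$ and simultaneous timing. For $m\in\mathbb R^4_+$, write $m^+=m(1)+m(2)+m(3)$. The receiver's best replies are as follows:
\begin{itemize}
\item $b$ is optimal if and only if $m(2)=m(3)=0$ and $m(4)\le m(1)$;
\item $c$ is optimal if and only if $m(4)=0$;
\item $d$ is optimal if and only if $m(4)\le m^+$;
\item $e$ is optimal if and only if $m(4)\ge m^+$.
\end{itemize}

\emph{Step 1: the benchmarks.} For a term $(m,y)$ of a policy, let $h(m,y)=v(y,m)-m^++m(4)$. The utility of the policy is $1/2+\sum_jh(m_j,y_j)$. Since $y(d)m^+\ge y(d)m(4)$ and $y(c)m(4)=0$,
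\begin{equation}\label{eq:h}
h(m,y)=-y(d)m^++m(4)\big(1-\eta y(b)-2y(e)\big)\le m(4)\big((1-\eta)y(b)-y(e)\big).
\end{equation}
Let $Z$ be the total mass of state $4$ in the terms with $y(b)>0$. Then $Z\le p(1)=\eta/8$, so
\begin{equation}\label{eq:vbp}
\VBP\le\frac12+\frac{\eta(1-\eta)}8 .
\end{equation}

Now suppose the policy has an ex post punishment $x$, and put $t=1-x(d)$. Then $v(x,\omega)=t$ for $\omega\le3$, and $v(x,4)\ge-2t$. Consider a term with $m(4)>0$. It satisfies $\eta y(b)\le-v(y,4)\le2t$. If $y(b)=0$, it also satisfies $y(e)\ge t$: either $m^+=0$ and $y=e$, or some state $\omega\le3$ is possible and $y(e)=v(y,\omega)\ge t$. By \eqref{eq:h},
\[
\sum_jh(m_j,y_j)\le(1-\eta)\frac{2t}{\eta}Z-t\Big(\frac14-Z\Big)\le t\Big(\frac{2Z}{\eta}-\frac14\Big)\le0 .
\]
So $V_*\le1/2$ for wPBE. The same bound holds for PBE, because under zero regret $x_\Omega$ is an ex post punishment.

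The policy that plays $d$ on $(0,0,1/4,1/4)$ and $c$ on the remaining mass has utility $1/2$. It has the ex post punishment $d$. It also has zero regret under the PBE scheme with $x_{\{4\}}=e$ and $x_E=d$ for all other $E$. Hence $V_*=1/2$ under both concepts.

\emph{Step 2: the profile.} Fix $\nu$ and choose $k^*$ with $\nu_{k^*}=\|\nu\|$. Put
\[
\mu=\nu(\{1,k^*\}),\qquad z=\min\{\eta,\mu\}/8,\qquad\theta=4z/\mu\in(0,1/2].
\]
Then
\begin{equation}\label{eq:theta}
\mu\theta p(4)=z\le p(1),\qquad\eta\theta p(4)\le p(1)<p(2).
\end{equation}
Define $\gamma$ by
\begin{equation}\label{eq:balance}
p(2)\,\nu(k<k^*)+p(3)\,\gamma=1/4-z .
\end{equation}
Since $z<1/8=p(2)$ and $p(3)>1/4$, we have $\gamma\in(0,1)$. Let $\hat k$ be the least integer with $\nu(k\le\hat k)>\gamma$. Choose $\beta\in(0,1]$ so that $\nu(k<\hat k)+(1-\beta)\nu_{\hat k}=\gamma$.

The experiment $\pi$ sends $s_1$ in state $1$ and $s_2$ in state $2$. In state $3$ it sends $s_3$ with probability $\beta$ and $s_3'$ otherwise. In state $4$ it sends $s_1$ with probability $\theta$ and $s_4$ otherwise. Let $\xi_{k^*}$ be a fixed uninformative experiment, and let $\xi_k$ be a fixed fully revealing experiment for $k\ne k^*$.

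A \emph{$k$-dossier} is a feasible disclosure that consists of one result of $\pi$ and $k-1$ results of $\xi_k$. It is \emph{accepted} in three cases: the result of $\pi$ is $s_2$ and $k\ge k^*$; it is $s_3$ and $k\ge\hat k$; or it is $s_3'$ and $k>\hat k$.

The receiver plays $c$ after an accepted dossier and $b$ after $\{(\pi,s_1)\}$. He plays $e$ after any $T$ with $E(T)=\{4\}$, and $d$ after every other feasible disclosure. Type $k$ runs $\pi$ once and $\xi_k$ the remaining $k-1$ times. She discloses everything if this forms an accepted dossier. She discloses $\{(\pi,s_1)\}$ if she obtains $s_1$ and has not learned that the state is $4$. Otherwise she is silent.

\emph{Step 3: the receiver's incentives.} Only types $1$ and $k^*$ disclose $\{(\pi,s_1)\}$ in state $4$. The mass on this disclosure is therefore $(p(1),0,0,z)$, and $b$ is optimal by \eqref{eq:theta}. The mass on silence is
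\[
\big(0,\ p(2)\nu(k<k^*),\ p(3)\gamma,\ 1/4-z\big),
\]
and $d$ is optimal by \eqref{eq:balance}. An accepted dossier proves state $2$ or state $3$, where $c$ is optimal. If $E(T)=\{4\}$, then $e$ is optimal. After any other feasible disclosure, let the receiver be sure of a state in $E(T)\cap\{1,2,3\}$, so that $d$ is optimal. These beliefs respect the evidence.

\emph{Step 4: the sender's incentives.} Under any strategy, type $k$ earns at most $1$ in state $1$ and at most $0$ in state $4$. In states $2$ and $3$, only accepted dossiers have a positive payoff. So in state $2$ she earns at most $\mathbf 1\{k\ge k^*\}$. In state $3$ she earns in expectation at most $0$, $\beta$ or $1$, according as $k<\hat k$, $k=\hat k$ or $k>\hat k$. The bound $\beta$ holds because type $\hat k$ must run $\pi$ exactly once to produce a $\hat k$-dossier.

The types other than $1$ and $k^*$ attain all four bounds. Types $1$ and $k^*$ attain all but the bound in state $4$, where they lose $\eta\theta p(4)$ in ex ante terms. Given their experiments, their disclosures are optimal. The only case to check is the signal $s_1$, where $b$ is at least as good as $d$ because $p(1)\ge\eta\theta p(4)$.

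It remains to consider other choices of experiments by these two types. Type $1$ earns at least $0$ with $\pi$ and at most $0$ with any other experiment. If type $k^*$ changes her experiments, she cannot produce a dossier of size $k^*$ or more. She then falls short of the bounds by at least $p(2)$, which exceeds $\eta\theta p(4)$ by \eqref{eq:theta}. The profile is therefore a PBE.

\emph{Step 5: the payoff.} States $1$ to $3$ have mass $3/4$ and pay $1$, except on the silent mass $1/4-z$. State $4$ costs $\eta z$. The sender's utility is thus $1/2+(1-\eta)z$. For a degenerate $\nu$ we have $z=\eta/8$, so \eqref{eq:vbp} is an equality. For general $\nu$, her utility equals
\[
V_*+\min\{1,\mu/\eta\}(\VBP-V_*),
\]
and $\mu\ge\|\nu\|$. \qed

\section{Proof of the Corollaries}

An extended policy becomes a policy with the same outcome when $m_0$ is replaced by $\nu_0p+m_0$. So every equilibrium outcome and every enforceable outcome has utility at most $\VBP$. By Theorem~\ref{th:ext}, in each version of the model, $\VBP$ is attained in equilibrium for every $\nu$ if and only if $V_*=\VBP$. If $V_*<\VBP$, part (ii) bounds $V(\nu)$ away from $\VBP$ for small $\|\nu\|$. This proves the first and last statements of Corollary~\ref{cor:bp}.

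Suppose next that the optimal outcome $P$ is unique, and consider a term with $m_j\ne0$ of an optimal policy. All actions in $\supp y_j$ are best replies to $m_j$, so by optimality they give the sender the same utility at $m_j$. If there were two of them, replacing $y_j$ by either one would give a second optimal outcome. Hence $y_j$ is pure. It follows that $P(a,\omega)>0$ if and only if some term has $y_j=a$ and $m_j(\omega)>0$. Moreover, the terms $(P(a,\cdot),a)$, $a\in A$, themselves form an optimal policy.

For $\nu_0=0$, these observations turn the condition $V_*=\VBP$ into \eqref{eq:cond} for wPBE, and into the condition of Corollary~\ref{cor:pbe} for PBE. This proves Corollaries~\ref{cor:bp} and~\ref{cor:pbe}.

For $\nu_0>0$ and wPBE, take an optimal extended policy with zero regret. The silent term is nonzero, so $x=y_0$ is pure and $P(x,\omega)\ge\nu_0p(\omega)$ for all $\omega$. Zero regret gives \eqref{eq:cond}. Conversely, given such an $x$, take $m_0=P(x,\cdot)-\nu_0p$ together with the terms $(P(a,\cdot),a)$ for $a\ne x$. This is an optimal extended policy with zero regret, which proves Corollary~\ref{cor:ign}.

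In Corollary~\ref{cor:test}, (a) implies (b) by Theorem~\ref{th:main}(ii), and (b) implies (c) because it gives $V_*=\VBP$. If (a) fails, choose $\eta\in(0,1)$ with $\eta\le\inf_{\nu\in\mathcal N}\|\nu\|$. The environment of Theorem~\ref{th:sharp} then violates (c). \qed

\section{Proof of Proposition \ref{prop:fixed}}

(i) Fix a wPBE and let $x=\sigma(\varnothing)$. Almost surely $v(x,\rho(T))\le v(\sigma(T),\rho(T))$. Otherwise, replacing the disclosures that violate this inequality by silence would raise the sender's ex ante utility, and hence that of some type. Now apply Carath\'eodory's theorem as in \eqref{eq:car}, including silence among the disclosures and using only the pairs $(q,y)$ with $v(x,q)\le v(y,q)$. This gives a policy that has the equilibrium outcome and satisfies \eqref{eq:interim}.

Conversely, take a policy and an $x\in R$ that satisfy \eqref{eq:interim}, delete the terms with $m_j=0$, and let $\nu_k=1$. The sender runs the experiment that sends $s_j$ with probability $m_j(\omega)/p(\omega)$, together with $k-1$ copies of a fixed uninformative experiment, and discloses everything. The receiver answers such a disclosure with $y_j$ and any other with $x$. By \eqref{eq:interim}, withholding does not pay. Any other choice of experiments yields $v(x,p)\le\sum_jv(y_j,m_j)$. So this is a wPBE.

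(ii) Keep $x=\sigma(\varnothing)$ and the policy constructed in (i). Put $\bar v(\omega)=\max\{v(a,\omega):P(a,\omega)>0\}$. In state $\omega$, each type in $\supp\nu$ almost surely induces only actions with $P(a,\omega)>0$. So in the notation of Lemma~\ref{lem:regret},
\[
g_k\ge p(\omega)\big(v(x,\omega)-\bar v(\omega)\big)\qquad\text{for all }k\in\supp\nu .
\]
There are infinitely many such $k$, and $\sum_kg_k\le D$ by \eqref{eq:sum}. Hence $v(x,\omega)\le\bar v(\omega)$.

If $P$ has a single action in each state, then $v(y_j,\omega)=\bar v(\omega)$ whenever $m_j(\omega)>0$. Thus $x$ is an ex post punishment and $P$ is enforceable. The converse is Lemma~\ref{lem:suff}. \qed

\end{document}
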